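\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand\T{\mathbb{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathcal{E}}
\newcommand\I{\mathcal{I}}
\newcommand\N{\mathcal{N}}
\newcommand\OO{\mathcal{O}}
\newcommand\II{\mathbf{1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Stabilizing all geometric moduli with non-Abelian bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We construct $\N=1$ Minkowski vacua of the type--IIB theory in which
world-volume fluxes alone fix every complex structure and K\"ahler modulus. The
background is an orientifold of a free quotient $\T^6/(\Z_2\times\Z_2)$. The
vacua are exact in $\alpha'$, cancel all tadpoles including the K-theoretic
ones, and need no charged scalar expectation values. On the orientifold
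$\T^6/\Omega\cdot(-1)^{F_L}\cdot\Z_2$ we find slope-stable $U(2)$ bundles that
fix all nine complex structure and all nine K\"ahler moduli within the tadpole
bound, at arbitrarily large volume. We show, however, that on that orientifold no
magnetized configuration of any rank is supersymmetric at finite string length.
\end{abstract}

\section{Introduction}

The size and shape of the internal space of a string compactification appear in
four dimensions as massless scalars, and a realistic vacuum must give them
masses. In the type--IIB theory three-form fluxes do this for the complex
structure and the dilaton \cite{GKP,KST}. The volume is then usually left to
non-perturbative effects \cite{KKLT}, and a solvable world-sheet theory is lost.

Constant magnetic fluxes on D-branes promise to fix both kinds of geometric
moduli while keeping the world-sheet theory free \cite{AM,BT,AKM1}. The obstacle
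has been tadpole cancellation. The first models on $\T^6$ were later found not to
satisfy it. They were repaired by giving expectation values to charged scalars
\cite{AKM2,AKP}, which can be treated only when small and which spoil the exact
description.

Kumar, Mukhopadhyay and Ray \cite{KMR} proposed non-Abelian fluxes on D9-branes
in the orientifold $\T^6/\Omega\cdot(-1)^{F_L}\cdot\Z_2$. Their $U(2)$ stacks fix
the complex structure, but within the tadpole bound they leave three of the nine
K\"ahler moduli free. The volume is of string size, and the stability of the
bundles is not examined. The same authors then excluded Abelian and
semi-homogeneous bundles in the presence of O3- or O9-planes \cite{KMR2}. They
left open general bundles of rank two or more, and suggested orientifolds with
shifts, where twisted moduli can be absent, as a place to look for vacua.

In this article we obtain three results.
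\begin{enumerate}
\item On the orientifold of \cite{KMR}, all the conditions imposed there can be
met by slope-stable $U(2)$ bundles that fix all $9+9$ geometric moduli. The volume
is $(n/2)^{3/2}$ for any odd $n>0$, and only six of the sixteen units of D3-brane
charge are needed (Model I).
\item If slope stability is replaced by stability at finite string length, that
orientifold admits only branes with pure D3-brane charge. This closes the cases
left open in \cite{KMR2}. It also means that neither Model I nor the models of
\cite{KMR} are string vacua, so that the background has to be changed.
\item On an orientifold of a free quotient of $\T^6$ the mechanism works exactly.
Four stable $U(4)$ bundles cancel all tadpoles and fix all the geometric moduli,
with no closed string flux and no charged expectation value (Model II). Three
magnetized D7-branes do the same (Model III). The dilaton multiplet is the only
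closed string modulus left.
\end{enumerate}
We know of no earlier tadpole-free vacuum, exact in $\alpha'$, in which
world-volume fluxes alone fix all the geometric moduli.

Several ingredients are borrowed. Oblique fluxes come from \cite{AM,BT}, and
supersymmetric systems of magnetized D9- and anti-D9-branes appear in \cite{MS}.
Shift orientifolds were constructed in \cite{ADDS} and equipped with factorized
magnetized or intersecting branes in \cite{LP,BP}. A heterotic scenario in which
bundles leave a single flat direction was developed at the level of supergravity
in \cite{AGLO}. The lifting of closed string moduli by branes is also studied in
\cite{MRZ}.

Section \ref{seccon} collects the constraints and derives the second result.
Section \ref{secmod} presents the models, and section \ref{secdis} discusses what
they leave open. Conventions and a K-theory computation are in
Appendix \ref{app}.

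\section{The constraints}\label{seccon}

We use coordinates $x_j,y_j$, $j=1,2,3$, of unit period on
$\T^6=\T_1\times\T_2\times\T_3$, and set $4\pi^2\alpha'=1$ and $B=0$. All our
models sit at the complex structure $z_j=x_j+iy_j$, written $\I=i\II_3$. There a
real $(1,1)$- or $(2,2)$-class is a Hermitian $3\times3$ matrix, as explained in
Appendix \ref{app}. We write $J$ for the K\"ahler form and $\ch\E=(r,C,Q,D)$ for
the Chern character of a brane. A Hermitian matrix $H$ with entries in $\Z[i]$ is
the flux of a line bundle $L_H$, with
\begin{equation}
\ch L_H=(1,\,H,\,\adj H,\,\det H),
\end{equation}
where $\adj$ is the adjugate. The central charge is
\begin{equation}\label{Z}
Z_J[\E]=\int e^{-iJ}\ch\E
=D-\tr(C\adj J)-i\big(\tr(JQ)-r\det J\big).
\end{equation}

Supersymmetry imposes three requirements on each stack. First, the brane must be
holomorphic. Secondly, $Z_J$ must have the phase selected by the orientifold
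planes \cite{MMMS}. For O3-planes this means
\begin{equation}\label{O3}
\tr(JQ)=r\det J,\qquad D>\tr(C\adj J),
\end{equation}
and for O5-planes
\begin{equation}\label{O5}
D=\tr(C\adj J),\qquad \tr(JQ)>r\det J .
\end{equation}
Thirdly, the brane must be stable. For vanishing string length this is slope
stability, which guarantees a Hermitian-Yang-Mills connection \cite{UY}. At
finite string length it is $\Pi$-stability \cite{DFR}: there must be an actual
BPS brane, whose tension is then $|Z_J|$ in units of the D3-brane tension. For a
flat brane with constant Abelian flux the boundary conditions are linear, and the
first two requirements are sufficient and exact in $\alpha'$ \cite{BDL,MMMS}.

We say that a set of stacks \emph{fixes} the moduli if, with the charged scalars
set to zero, the holomorphy and phase equations have exactly one solution and
their linearization there has no kernel.

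Consider first $\T^6/\Omega\cdot(-1)^{F_L}\cdot\Z_2$. For stacks of multiplicity
$N_a$ the D7- and D3-brane tadpoles cancel if
\begin{equation}\label{tad3}
\sum_a N_aC_a=0,\qquad \sum_a N_aD_a=16 .
\end{equation}
Holomorphy, \eqref{O3} and \eqref{tad3} are the conditions imposed in \cite{KMR}.
Let us show that \emph{BPS branes obeying \eqref{O3} and the first equation in
\eqref{tad3} have $r_a=C_a=Q_a=0$.}

Fix the flat metric. Let $J'$ be the K\"ahler form of any orthogonal complex
structure with the given orientation. The internal boundary state of a
space-filling brane also defines a particle of the type--IIA theory on $\T^6$,
which has $\N=8$ supersymmetry. Each $J'$ selects an $\N=2$ subalgebra with
central charge $Z_{J'}$, and \eqref{Z} has no $\alpha'$ corrections on a torus.
The BPS bound \cite{WO} for this subalgebra holds whether or not the brane is
holomorphic with respect to $J'$. The tension $T_a=Z_J[\E_a]$ therefore obeys
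\begin{equation}\label{bps}
T_a\ \ge\ |Z_{J'}[\E_a]|\ \ge\ \mathrm{Re}\,Z_{J'}[\E_a]
=D_a-\int\ch_1(\E_a)\wedge *J' ,
\end{equation}
where we used $J'\wedge J'/2=*J'$. Multiply by $N_a$ and sum. Since the D7-brane
charges cancel, both ends give $\sum_aN_aD_a$. Every inequality is thus an
equality, and $Z_{J'}[\E_a]=T_a$ for all $a$ and all $J'$. In particular
\begin{equation}
\int\ch_1(\E_a)\wedge *J'=D_a-T_a,\qquad
\int\ch_2(\E_a)\wedge J'=r_a\,\mathrm{Vol}(\T^6)
\end{equation}
are independent of $J'$. The forms $J'$ make up an $SO(6)$ orbit in the
irreducible representation $\Lambda^2\mathbb{R}^6$, so they span it and average
to zero. A linear function that is constant on them must vanish identically.
Hence $\ch_1=\ch_2=0$, and then $r_a=0$, as claimed.

For pure D3-brane charge the conditions \eqref{O3} are independent of the moduli,
so nothing is fixed. The argument extends the comparison of tensions known for
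flat intersecting branes \cite{CIM}. It uses neither the number $16$ nor any
description of the branes, and so covers bundles of any rank and bound states
formed by charged scalars. By T-duality it also applies to the $\Z_2$
orientifolds of $\T^6$ with parallel O5-, O7- or O9-planes. The first two of
these were not settled in \cite{KMR2}.

The obstruction arises because the central charge of the O3-planes is the same
for every $J'$. To avoid it we use orientifold planes that are not parallel, and
to avoid twisted moduli we keep them disjoint. Let $\delta$ be the shift
$(x,y)\mapsto(x+\frac12,y+\frac12)$ of a two-torus, and let $G=\Z_2\times\Z_2$
act by
\begin{equation}\label{G}
\begin{split}
g_1(z)&=(z_1+\delta,\ -z_2,\ -z_3+\delta),\\
g_2(z)&=(-z_1+\delta,\ z_2+\delta,\ -z_3),\\
g_3(z)&=(-z_1,\ -z_2+\delta,\ z_3+\delta).
\end{split}
\end{equation}
Since $g_j$ translates $z_j$, the action is free. The quotient
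$\pi:\T^6\to X=\T^6/G$ is a smooth flat Calabi-Yau threefold with
$h^{1,1}=h^{2,1}=3$ \cite{OS}. Its geometric moduli are the shapes $\tau_j$ and
the areas $J_j$ of the three two-tori,
\begin{equation}
z_j=x_j+\tau_jy_j,\qquad J=\sum_jJ_j\,dx_j\wedge dy_j .
\end{equation}
Twisted strings are stretched along $\delta$ and are massive at every radius.

We orientifold $X$ by $\Omega\sigma$, where
$\sigma(z)=z+(\delta,\delta,\delta)$. The fixed locus of $\sigma$ on $X$ comes
from the maps $\sigma g_j$. For instance,
$\sigma g_1(z)=(z_1,-z_2+\delta,-z_3)$ fixes sixteen copies of $\T_1$, which $G$
permutes freely. Thus $X$ contains four fixed elliptic curves in each of the three
directions, all disjoint. With $B=0$ they carry O5-planes of a single type, and
we choose the sign of the crosscap so that their tension is negative. Up to
T-duality this is a shift orientifold of the kind studied in \cite{ADDS}. As
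$\sigma$ acts trivially on harmonic forms, the closed string chiral multiplets are
the three $\tau_j$, three K\"ahler multiplets and the dilaton multiplet
\cite{GL}.

Placing one D5-brane and its image on each of the twelve curves cancels all
charges locally, just as in the T-dual of the type--I theory on a torus. Any
other configuration must have the same charge as this one in the K-theory of the
orientifold \cite{Witten,Gukov}. Our branes will be direct images under $\pi$ of
branes on $\T^6$ with Chern characters $(r_a,C_a,Q_a,D_a)$, accompanied by their
orientifold images. We show in Appendix \ref{app} that all charges, including the
torsion ones, then cancel provided
\begin{equation}\label{tad5}
\sum_ar_a=0,\qquad \sum_a\diag Q_a=(4,4,4),\qquad \sum_aD_a\in2\Z .
\end{equation}
Each brane has eight copies on the covering torus, so the middle equation is the
familiar count of $32$ D5-branes for each set of sixteen O5-planes.

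\section{The models}\label{secmod}

We begin with the O3 orientifold and slope stability, and then turn to $X$.

\subsection{Model I}

Let $n$ be an odd positive integer and put $s=(n+1)^2+n^2+(3n+1)/2$. For
$\kappa=0,1$ consider the fluxes
\begin{equation}
\begin{split}
A_\kappa&=\begin{pmatrix}n+1&\kappa+in&0\\ \kappa-in&s-n-1&0\\0&0&1\end{pmatrix},\\
B_\kappa&=\begin{pmatrix}-n&1-\kappa+i(n+1)&0\\
1-\kappa-i(n+1)&s+n+2&0\\0&0&0\end{pmatrix}.
\end{split}
\end{equation}
The upper $2\times2$ block of $A_\kappa-B_\kappa$ has determinant
$-(2n+1)(2n+3)-2$, and the last diagonal entry is $1$. So this matrix is
non-degenerate with exactly one negative eigenvalue. By the index theorem for
abelian varieties \cite{Mumford}, a non-degenerate $L_H$ has cohomology of
dimension $|\det H|$ in the degree equal to the number of negative eigenvalues of
$H$. Hence $H^1(L_{A_\kappa}\otimes L_{B_\kappa}^{-1})\neq0$, and there are
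non-split extensions
\begin{equation}\label{ext}
0\to L_{A_\kappa}\to\E_\kappa\to L_{B_\kappa}\to0 .
\end{equation}

These rank two bundles are slope-stable for $J=t\II_3$. Indeed, the degree of
$L_H$ is then proportional to the integer $\tr H$. In this normalization the two
line bundles have degrees $s+1$ and $s+2$, and $\E_\kappa$ has slope $s+\frac32$.
A destabilizing subsheaf may be taken to be saturated of rank one, and so is a
line bundle, of degree at least $s+2$. It has no non-zero map to $L_{A_\kappa}$,
so it maps non-trivially to $L_{B_\kappa}$. Comparing degrees, this map is an
isomorphism. That would split \eqref{ext}, a contradiction.

The upper blocks of $A_\kappa$ and $B_\kappa$ have determinants
$D_\kappa=ns+(3n+1)/2-\kappa$ and $n-s-D_\kappa$, respectively. It follows that
$\ch\E_\kappa=(2,C,Q_\kappa,D_\kappa)$, where $C=A_\kappa+B_\kappa$ is independent
of $\kappa$ and
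\begin{equation}
Q_\kappa=\begin{pmatrix}s-n-1&-\kappa-in&0\\-\kappa+in&n+1&0\\0&0&n-s\end{pmatrix},
\qquad \tr Q_\kappa=n,\qquad \tr C=2s+3 .
\end{equation}
The equation in \eqref{O3} reads $nt=2t^3$, and gives
\begin{equation}\label{t}
t^2=\frac n2,\qquad
Z_J[\E_\kappa]=D_\kappa-\frac n2(2s+3)=\frac12-\kappa .
\end{equation}
We take as a pair of stacks $\E_0$ and the dual bundle $\E_1^\vee$, which is also
stable and has Chern character $(2,-C,Q_1,-D_1)$. Both have $Z_J=\frac12$ and so
satisfy \eqref{O3}. The pair has no D7-brane charge, and its D3-brane charge is
$D_0-D_1=1$.

Pulling back by $z_1\mapsto iz_1$ gives a second pair, and cyclic permutations of
the $z_j$ bring the number to six. These maps preserve $\I$ and $J$, and
conjugate $C$ and $Q_\kappa$ by unitary matrices. The six pairs use six units of
D3-brane charge. With multiplicities $4,4,2,2,2,2$ they satisfy \eqref{tad3}
exactly. As the multiplicities are even, all $\Z_2$-valued K-theory charges
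vanish too.

We now show that all the moduli are fixed. The difference $Q_0-Q_1$ has entries
$1$ in positions $(1,2)$ and $(2,1)$ and is zero elsewhere. Its six images span
the off-diagonal Hermitian matrices. The diagonals of the $Q_a$ are the cyclic
permutations of $(s-n-1,\,n+1,\,n-s)$. These are linearly independent, because
the three entries have non-zero sum and are not all equal. So the $Q_a$ span all
Hermitian matrices.

Suppose the bundles are holomorphic for a complex structure $\I'$. Then the
bivectors Poincar\'e dual to their second Chern characters are $\I'$-invariant.
Regarded as real $6\times6$ matrices, these bivectors span the matrices $\I H$
with $H$ Hermitian. Thus
\begin{equation}
\I'\,(\I H)\,\I'^{\,T}=\I H\qquad\text{for all Hermitian }H .
\end{equation}
Eliminating $\I'^{\,T}$ with the equation for $H=\II_3$ gives $\I'H=H\I'$. The
Hermitian matrices generate the real algebra of all complex $3\times3$ matrices,
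so $\I'$ is a complex scalar. Hence $\I'=\pm\I$, and the orientation selects
$\I$. In the same way a first-order deformation of $\I$ is a complex scalar. It
also anticommutes with $\I$, and so vanishes.

Finally, the equations in \eqref{O3} take the form $\tr(MQ_a)=2$ with
$M=J/\det J$. They are linear in $M$ and have rank nine. Since
$J=M/\sqrt{\det M}$, their solution is unique and non-degenerate. All eighteen
moduli are therefore fixed, at
\begin{equation}
\I=i\II_3,\qquad J=\sqrt{n/2}\;\II_3 .
\end{equation}

This solves the problem posed in \cite{KMR} at the level of slope stability. The
fluxes grow faster than $J$, however, so large volume does not suppress the
$\alpha'$ corrections. By section \ref{seccon} the bundles cannot all be
$\Pi$-stable.

\subsection{Model II}

We now work on $X$. Choose four line bundles $L_a$ on $\T^6$ with constant fluxes
\begin{equation}
\begin{aligned}
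H_1&=\begin{pmatrix}2&1&0\\1&1&0\\0&0&1\end{pmatrix},&
H_2&=-\begin{pmatrix}1&0&0\\0&2&1\\0&1&1\end{pmatrix},\\
H_3&=\begin{pmatrix}1&i&0\\-i&0&i\\0&-i&-1\end{pmatrix},\quad&
H_4&=\begin{pmatrix}0&0&0\\0&-1&0\\0&0&1\end{pmatrix},
\end{aligned}
\end{equation}
and generic Wilson lines. Their direct images $V_a=\pi_*L_a$ are $U(4)$ bundles
on $X$. We put $V_1,V_2$ on D9-branes and $V_3,V_4$ on anti-D9-branes. The charges
of a stack are then $\epsilon_a\ch L_a$, with the following data.
\begin{equation}\label{table}
\begin{array}{c|r|c|c|r}
a&\epsilon_a&\diag H_a&\diag(\adj H_a)&\det H_a\\ \hline
1&1&(2,1,1)&(1,2,1)&1\\
2&1&(-1,-2,-1)&(1,1,2)&-1\\
3&-1&(1,0,-1)&(-1,-1,-1)&0\\
4&-1&(0,-1,1)&(-1,0,0)&0
\end{array}
\end{equation}
We read off $\sum\epsilon_a=0$, $\sum\epsilon_a\diag(\adj H_a)=(4,4,4)$ and
$\sum\epsilon_a\det H_a=0$. All the conditions \eqref{tad5} hold, and no further
brane is needed.

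Let us first fix the complex structure. By \eqref{offdiag}, an entry $p+iq$ in
position $(j,k)$ of a flux has vanishing $(0,2)$ part precisely when
\begin{equation}\label{F02}
p\,(\tau_k-\tau_j)=q\,(1+\tau_j\tau_k).
\end{equation}
Diagonal entries impose nothing. The first two stacks give $\tau_1=\tau_2$ and
$\tau_2=\tau_3$, and the third gives $\tau_1\tau_2=\tau_2\tau_3=-1$. The only
solution in the upper half-plane is $\tau_j=i$. It is non-degenerate, since $i$
is a simple root of $\tau^2+1$.

For the K\"ahler moduli put $u_1=J_2J_3$, $u_2=J_3J_1$ and $u_3=J_1J_2$. The
equations in \eqref{O5} are
\begin{equation}
2u_1+u_2+u_3=1,\qquad u_1+2u_2+u_3=1,\qquad u_1=u_3,\qquad u_2=u_3 .
\end{equation}
This linear system has rank three and the solution $u_j=\frac14$. All the
geometric moduli of $X$ are thus fixed, at
\begin{equation}\label{vac}
\tau_1=\tau_2=\tau_3=i,\qquad J_1=J_2=J_3=\tfrac12 .
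\end{equation}
At this point
\begin{equation}
iZ_a=\epsilon_a\Big(\tfrac12\tr\adj H_a-\tfrac18\Big)
=\tfrac{15}8,\ \tfrac{15}8,\ \tfrac{13}8,\ \tfrac58
\end{equation}
for $a=1,\dots,4$, so the inequalities in \eqref{O5} hold. These tensions add up
to $6=4(J_1+J_2+J_3)$ and cancel the tension of the O5-planes.

It remains to check stability. On the covering torus
$\pi^*V_a=\bigoplus_{g\in G}g^*L_a$. As $G$ preserves $\I$ and $J$, each summand
has constant flux of type $(1,1)$ and the same central charge. Each is therefore
an exact BPS boundary state, and they all preserve the supersymmetry of the
O5-planes. The configuration is supersymmetric at finite string length.

The summands also have equal degree, so the induced connection on $V_a$ is
Hermitian-Yang-Mills and $V_a$ is polystable. Each $g_j$ acts non-trivially on the
Wilson lines, so for a generic choice $g_j^*L_a\not\cong L_a$. Non-isomorphic line
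bundles of equal degree have no non-zero maps between them, and hence
\begin{equation}
\mathrm{Hom}(V_a,V_a)=\bigoplus_{g\in G}\mathrm{Hom}(g^*L_a,L_a)=\mathbb{C}.
\end{equation}
So $V_a$ is stable, and its holonomy is an irreducible, hence non-Abelian,
subgroup of $U(4)$. The curvature is covariantly constant and locally diagonal,
but the four local line bundles are permuted around the loops of $X$. This is how
the bundles can be non-Abelian while the world-sheet theory stays free.

Let us restate the result in four-dimensional terms. By \eqref{tad5},
$\sum_a\mathrm{Re}(iZ_a)=4\sum_jJ_j$ for all values of the moduli. The tree-level
potential is therefore a positive multiple of
\begin{equation}
\sum_aT_a-4\sum_jJ_j=\sum_a\big(T_a-\mathrm{Re}(iZ_a)\big),
\end{equation}
where $T_a$ is the Dirac-Born-Infeld tension. Each term is non-negative. To second
order about a supersymmetric point it is a sum of squares of the F-terms, given
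by the $(0,2)$ part of the flux, and of the D-term, given by $\mathrm{Re}\,Z_a$
\cite{Martucci}. The linearized equations have no kernel, so all the $\tau_j$ and
$J_j$ are massive. The three independent D-terms belong to three $U(1)$ vector
multiplets, which become massive by absorbing the RR partners of the $J_j$. Of the
seven closed string chiral multiplets only that of the dilaton remains massless.

\subsection{Model III}

Each stack supplies one equation for the K\"ahler moduli, so at least three stacks
are required on $X$. This minimum can be reached with D7-branes, and at a larger
volume. For each cyclic permutation $(j,k,l)$ of $(1,2,3)$, wrap one D7-brane on
$\T_j\times\T_k$ at a generic point of $\T_l$, with constant flux
\begin{equation}
F=\begin{pmatrix}2&1+i\\1-i&2\end{pmatrix}.
\end{equation}
This brane has $r=0$, $Q_{jj}=Q_{kk}=2$, $Q_{ll}=0$ and $D=\det F=2$. The three
branes together satisfy \eqref{tad5}.

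Equation \eqref{F02} becomes $\tau_k=f(\tau_j)$ with $f(\tau)=(1+\tau)/(1-\tau)$.
Since $f(i)=i$ and $f'(i)=i$, this map rotates the upper half-plane by a quarter
turn about $i$. Going once round the three branes gives
$\tau_1=f(f(f(\tau_1)))$. The only solution is $\tau_1=i$, and it is
non-degenerate because $f'(i)^3\neq1$.

The central charge is $Z=2-J_jJ_k-2i(J_j+J_k)$. The inequality in \eqref{O5} is
automatic, and the equations are $u_1=u_2=u_3=2$. All the geometric moduli are
again fixed, now at
\begin{equation}
\tau_1=\tau_2=\tau_3=i,\qquad J_1=J_2=J_3=\sqrt2 .
\end{equation}
These happen to be the values aimed at in \cite{KMR}. The branes are flat with
constant flux, so exactness and the discussion of the masses carry over from
Model II.

\section{Discussion}\label{secdis}

On $\T^6/\Omega\cdot(-1)^{F_L}\cdot\Z_2$ the D3-brane tadpole is not what prevents
complete stabilization. Model I fixes every geometric modulus well within the
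bound, with slope-stable bundles and at arbitrarily large volume. The true
obstruction is the BPS bound \eqref{bps}, which no choice of bundle avoids. It
disappears on the free quotient $X$. There the projection removes the off-diagonal
moduli without creating twisted ones, and the fluxes of Models II and III fix all
those that remain.

These two vacua are exact in $\alpha'$ at leading order in the string coupling,
which may be taken arbitrarily small. Their volumes are of string size. For
D9-branes with constant flux this is forced when the areas are comparable, because
the tension of such a brane is at least $J_1J_2J_3$ and at most
$4(J_1+J_2+J_3)$.

As in \cite{KMR}, the dilaton is not fixed, and the charged scalars have been set
to zero. Massless open string fields remain. We have not determined whether there
are branches on which charged scalars acquire expectation values while the
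geometric moduli move. That would require the full open string superpotential,
which the free world-sheet theory should make it possible to compute.

\appendix
\section{Appendix}\label{app}

We first fix the conventions. With $w_j=x_j+iy_j$, a Hermitian matrix $H$ stands
for the real two-form $\omega_H=\frac i2\sum_{j,k} H_{jk}\,dw_j\wedge d\bar w_k$.
A matrix $Q$ stands for the $(2,2)$-class whose pairing with $\omega_H$ is
$\tr(HQ)$. Then $\int\omega_H^3/6=\det H$, and differentiation shows that
$\omega_H^2/2$ corresponds to $\adj H$. An entry $H_{jk}=p+iq$ with $j\neq k$,
together with its conjugate, contributes
\begin{equation}\label{offdiag}
\omega=p\,(dx_j\wedge dy_k-dy_j\wedge dx_k)-q\,(dx_j\wedge dx_k+dy_j\wedge dy_k).
\end{equation}
The same entry in $Q$ contributes $-\omega\wedge dx_l\wedge dy_l$, where $l$ is
the third index. Evaluating \eqref{offdiag} on the $(0,1)$-vectors
$\partial_{y_j}-\tau_j\partial_{x_j}$ and $\partial_{y_k}-\tau_k\partial_{x_k}$
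gives \eqref{F02}.

We now derive \eqref{tad5}. The Chern character identifies $K^*(\T^6)$ with
$H^*(\T^6,\Z)$, and the direct image satisfies $\pi_*g^*=\pi_*$ for $g\in G$. For
$\xi\in K(X)$ let $\xi'=\sigma^*\xi^\vee$ be its orientifold image, and let
$h(\xi)$ be the charge of the brane together with its image in the K-theory of the
orientifold. We need only that $h$ is additive and that $h(\xi')=h(\xi)$. The
configuration with local cancellation has charge $h\pi_*(0,0,4\II_3,0)$. It is
therefore enough to show that $h\pi_*(r,C,Q,D)$ depends only on $r$, on $\diag Q$
and on $D$ modulo $2$.

\emph{Off-diagonal entries of $C$ and $Q$.} Write $x_j=\alpha_j+\beta_j$ and
$y_j=\alpha_j$. The new coordinates have unit period, and $\delta$ shifts only
$\alpha_j$. Omitting wedges, \eqref{offdiag} becomes
\begin{equation}
\omega=p\,(d\beta_jd\alpha_k-d\alpha_jd\beta_k)
-q\,(2\,d\alpha_jd\alpha_k+d\alpha_jd\beta_k+d\beta_jd\alpha_k+d\beta_jd\beta_k).
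\end{equation}
Every monomial $v$ in $\omega$ or in $\omega\,dx_ldy_l$ obeys $g_j^*v=-v$, so
$\pi_*(2v)=0$. This disposes of the terms with coefficient $2$.

Each remaining monomial is $\pm d\beta_m\,u$, where $u$ is an odd class on the
four-torus complementary to $\T_m$. The map $\pi$ factors through
$\T^6/g_m=S^1\times W$. Here $S^1$ has coordinate $\beta_m$, and $W$ is the
mapping torus of an inversion of $\T^4$. The direct image of the monomial on this
space is $\pm d\beta_m\cdot\rho_*u$, where $\rho:S^1\times\T^4\to W$ is the double
cover. The inversion acts as $+1$ on $K^0(\T^4)$ and as $-1$ on $K^1(\T^4)$, so
the Wang sequence reads
\begin{equation}
K^0(\T^4)\xrightarrow{\ 0\ }K^0(\T^4)\to K^1(W)\to
K^1(\T^4)\xrightarrow{\ 2\ }K^1(\T^4).
\end{equation}
Thus $K^1(W)\cong\Z^8$ has no torsion. Since $2\rho_*u=\rho_*(u-g_m^*u)=0$, we get
$\rho_*u=0$. So $\pi_*$ annihilates all off-diagonal entries.

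For Model II this already completes the argument. By \eqref{table} the total $D$
and the total diagonal of $C$ vanish, so its class equals that of the twelve
D5-branes in $K(X)$ itself. The next two steps are needed only for Model III.

\emph{Diagonal entries of $C$.} The unit entry $C_{33}$ is the class of $\OO_Y$
for the four-torus $Y=\{z_3=c\}$. Choose $2c=\delta$, so that the stabilizer of
$Y$ is $\{1,g_1\}$, and let $S=\pi(Y)=Y/g_1$. Then $\pi_*\OO_Y=\OO_S\oplus\nu$,
where $\nu$ is the flat line bundle on which $g_1$ acts by $-1$. This is the normal
bundle of $S$. Since $\sigma Y=g_3Y$, the surface $S$ is $\sigma$-invariant.
Duality for a divisor then gives $[\OO_S]'=-[\nu]$, and so
$h(\pi_*\OO_Y)=h(\OO_S)+h(\nu)=0$. The other diagonal entries follow from the
cyclic symmetry of \eqref{G}.

\emph{The entry $D$.} The dual of the class of a point on a threefold is its
negative. Hence $h$ annihilates twice this class, which establishes \eqref{tad5}.

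\end{document}
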